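\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Db}{\mathrm{D^b}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
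\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\oE}{\bar{\cE}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sY}{\mathsf{Y}}

\begin{document}

\title[Gushel--Mukai fourfolds and their dual K3 surfaces]{Gushel--Mukai fourfolds and their dual K3 surfaces: \\ a direct proof of the equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Kuznetsov and Perry: if an ordinary Gushel--Mukai fourfold contains a quintic del Pezzo surface, then its K3 category is the derived category of the dual Gushel--Mukai surface. Each point of the surface gives a sheaf on the fourfold, built from two $2 \times 2$ matrices, and we check the Bondal--Orlov criterion for these sheaves by hand. The proof uses no homological projective duality, and assumes nothing about the K3 category beyond its definition.
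\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the basic link between the derived categories of Gushel--Mukai fourfolds and K3 surfaces.

\subsection{Background}

Let $V_5$ be a vector space of dimension $5$, let $\bG = \Gr(2,V_5) \subset \bP(\wedge^2 V_5)$, and let $\cU \subset V_5 \otimes \cO$ be the tautological subbundle.

\begin{definition}
An \emph{ordinary Gushel--Mukai \textup{(}GM\textup{)} fourfold} is a smooth $4$-dimensional intersection $X = \bG \cap Q$, where $Q$ is a quadric hypersurface in a hyperplane $\bP(W) \subset \bP(\wedge^2V_5)$. Its \emph{GM category}, or \emph{K3 category}, is
\begin{equation*}
\cA_X = \langle \cO_X, \cU_X^\vee, \cO_X(1), \cU_X^\vee(1) \rangle^\perp \subset \Db(X).
\end{equation*}
\end{definition}

Kuznetsov and Perry introduced $\cA_X$ in \cite{KP18}, and their main theorem identifies it for a divisor in the moduli space. As in that paper, a \emph{quintic del Pezzo surface} means a smooth linear section of $\bG$ of codimension $4$.

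\begin{theorem}[{\cite[Theorem 1.2]{KP18}}]
\label{theorem-KP}
If an ordinary GM fourfold $X$ contains a quintic del Pezzo surface, then $\cA_X$ is equivalent to the derived category of a K3 surface.
\end{theorem}

The precise form, \cite[Theorem 4.1]{KP18}, adds that the surface can be taken to be the generalized dual of $X$ attached to any quadric $Q$ of rank $6$ that defines $X$.

We know of two earlier proofs. The original one passes to $\bP^1$-bundles over the fourfold and the surface, applies homological projective duality (HPD) for $\bG$ in a family over $\bP^3$, and then descends by a sequence of mutations and a computation of kernels. The second obtains the theorem as a case of the duality conjecture for GM varieties \cite[Corollary 6.5]{KP23}. It combines HPD for $\bG$ with the theories of categorical joins \cite{KP21a}, categorical cones \cite{KP23}, and HPD for quadrics \cite{KP21b}; for smooth quadrics see also \cite[Example 4.10]{JLX}. There is also a lattice-theoretic criterion for $\cA_X$ to be the derived category of a K3 surface \cite{PPZ}, but it is proved by deforming to cases supplied by these results.

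\subsection{Main result}

Suppose $Q$ has rank $6$, and let $K \subset W$ be its kernel. There is a $4$-dimensional space $S$ and an isomorphism $W/K \cong \wedge^2 S$ under which $Q$ is the cone over $\Gr(2,S)$ with vertex $\bP(K)$. The projectively dual variety $Q^\vee \subset \bP(\wedge^2V_5^\vee)$ is the cone over $\Gr(2,S^\vee)$ with vertex the point $\bP(W^\perp)$. Put
\begin{equation*}
\bG^\vee = \Gr(2,V_5^\vee), \qquad Y = \bG^\vee \cap Q^\vee.
\end{equation*}
We will see that $X$ and $Y$ avoid the vertices. Hence each of them carries two tautological bundles of rank $2$:
\begin{equation*}
\cU \subset V_5 \otimes \cO_X, \quad \cS \subset S \otimes \cO_X,
\qquad
\cV \subset V_5^\vee \otimes \cO_Y, \quad \cT \subset S^\vee \otimes \cO_Y.
\end{equation*}
The natural pairings define a coherent sheaf on $X \times Y$,
\begin{equation}
\label{eq:kernel}
\cF = \coker(\cV \to \cU^\vee) \otimes \coker(\cS \to \cT^\vee) \otimes \cO_X(-1).
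\end{equation}

\begin{theorem}
\label{theorem-main}
Let $X = \bG \cap Q$ be an ordinary GM fourfold with $Q$ of rank $6$. Then $Y$ is a smooth K3 surface, and the Fourier--Mukai functor $\Phi \colon \Db(Y) \to \Db(X)$ with kernel $\cF$ is an equivalence onto $\cA_X$.
\end{theorem}

There is no genericity assumption. Theorem~\ref{theorem-main} implies Theorem~\ref{theorem-KP} by Lemma~\ref{lemma-X}, and it implies \cite[Theorem 4.1]{KP18} by linear algebra (Corollary~\ref{corollary-lagrangian}).

The proof starts from the observation that on the hyperplane given by a point $y \in Y$, the equation of $Q$ is a $2 \times 2$ determinant. This gives the fiber $\cF_y$ a two-term resolution. From the resolution we read off that $\cF_y$ lies in $\cA_X$, that it obeys Serre duality as if it lived on a K3 surface, and that the only morphisms among the $\cF_y$ are scalar endomorphisms. Full faithfulness of $\Phi$ then reduces to a single number, $\chi(\cF_y,\cF_y) = -5+5 = 0$. Essential surjectivity follows because the projection to $\cA_X$ of a skyscraper sheaf is indecomposable.

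The argument is specific to this theorem. It does not reprove the full duality conjecture, nor the separate result \cite[Theorem 1.3]{KP18} on cubic fourfolds.

\subsection{Related work}

The description of $Y$ and the use of $\Gr(2,S)$ come from \cite[\S4]{KP18}, which builds on \cite{DK}. The material in \S\ref{section-geometry} is known, and we prove it only to be self-contained. The first factor of \eqref{eq:kernel} is Kuznetsov's HPD kernel for $\bG$ \cite[\S6.1]{Kuz06}. The second is a family of spinor sheaves \cite{Add11}, of the kind that appears in HPD for quadrics \cite{KP21b}. Their product is the kernel that \cite{JLX,KP23} lead one to expect. Our contribution is the direct verification that it gives an equivalence.

The outline of the verification is that of Mukai \cite{Muk} and Bridgeland \cite{Bri} for two-dimensional moduli spaces of sheaves on a K3 surface. The Bondal--Orlov criterion was used in place of HPD, for other varieties, in \cite{BC,Add09}. Lemma~\ref{lemma-duality} applies the periodicity of matrix factorizations \cite{Eis}, and is a version for one object of the Serre functor computation in \cite{Kuz19}. Projections of skyscraper sheaves were studied for cubic fourfolds in \cite{AL,Ouc} and for GM fourfolds in \cite{PPZ}. Our bound on their endomorphisms is a pointwise analogue of Kuznetsov's height estimate \cite{Kuz15}.

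\subsection{Organization of the paper}

In \S\ref{section-geometry} we collect the projective geometry we need. Theorem~\ref{theorem-main} is proved in \S\ref{section-equivalence}. Appendix~\ref{appendix} restates it in terms of Lagrangian data.

\subsection{Notation and conventions}

The base field $\bk$ is algebraically closed of characteristic $0$, points are closed points, and $\bP(V)$ is the space of lines in $V$. We use the same letter for a point of $\bP(V)$ and a vector representing it. Tensor products and restrictions of sheaves are \emph{not} derived. A sheaf on a subvariety is identified with its pushforward, and $\Ext$ and $\chi$ are computed on $X$ unless a subscript says otherwise.

Besides Serre duality, Riemann--Roch, and standard facts about Grassmannians, we use the following textbook result.

\begin{theorem}[{Bondal--Orlov \cite{BO}; see \cite[Propositions 5.9 and 7.1]{Huy}}]
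\label{theorem-BO}
A Fourier--Mukai functor $\Phi \colon \Db(Y) \to \Db(X)$ between smooth projective varieties has a left adjoint $\Phi^*$ and a right adjoint $\Phi^!$. It is fully faithful if $\Hom(\Phi\cO_y,\Phi\cO_y) = \bk$ for all $y \in Y$, and $\Ext^i(\Phi\cO_y,\Phi\cO_{y'}) = 0$ whenever $y \neq y'$ or $i \notin [0,\dim Y]$.
\end{theorem}

\section{The fourfold and its dual surface}
\label{section-geometry}

In this section we record what the smoothness of $X$ implies, and compute a few cohomology groups. Let $X = \bG \cap Q$ be an ordinary GM fourfold. We write $\omega \in \wedge^2V_5^\vee$ for an equation of $W$, write $q$ for an equation of $Q$ and for its bilinear form, and set
\begin{equation*}
K = \ker q \subset W, \qquad M = \bG \cap \bP(W).
\end{equation*}
By adjunction, the canonical bundle of $X$ is $\cO_X(-2)$.

\subsection{Quadrics of rank $6$}

The affine tangent space to $\bG$ at a point $U \subset V_5$ is $U \wedge V_5$. A skew form on $V_5$ vanishes on this space exactly when its kernel contains $U$.

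\begin{lemma}[{cf.\ \cite[Lemma 4.4]{KP18}}]
\label{lemma-X}
The form $\omega$ has rank $4$, and $M$ is a smooth fivefold disjoint from $\bP(K)$. If $X$ contains a quintic del Pezzo surface, then $Q$ can be chosen of rank $6$.
\end{lemma}

\begin{proof}
The singular locus of $M$ is $\Gr(2,\ker\omega)$. If $\omega$ had rank $2$, this would be a plane, and it would meet $Q$ in singular points of $X$. So $\omega$ has rank $4$ and $M$ is smooth. A point of $M \cap \bP(K)$ would also be singular on $X$. Thus $\bP(K)$ misses a fivefold in $\bP^8$, which forces $\dim K \le 3$, that is, $\rank q \ge 6$.

Let $\bG \cap \bP(I) \subset X$ be a quintic del Pezzo surface, where $\dim I = 6$. As $\bG$ is arithmetically Cohen--Macaulay, the homogeneous ideal of this surface in $\bP(I)$ is generated by the Pl\"ucker quadrics. Hence $I \subset W$, and after subtracting a Pl\"ucker quadric from $q$ we have $q|_I = 0$. Since $I$ has codimension $3$ in $W$, this gives $\rank q \le 6$.
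\end{proof}

From now on $Q$ has rank $6$. By the lemma, projection from $\bP(K)$ is a finite morphism
\begin{equation*}
\pi \colon M \to \bP(W/K) = \bP(\wedge^2S) \cong \bP^5, \qquad \text{with } X = \pi^{-1}(\Gr(2,S)).
\end{equation*}
Its source and target are smooth fivefolds, so $\pi$ is flat and surjective. Its degree is $\deg \bG = 5$.

\subsection{The dual surface}

The dual variety of $Q$ is the quadric
\begin{equation}
\label{eq:dual-quadric}
Q^\vee = \{\, y \mid y|_W = q(w,-) \text{ for some } w \in W \text{ with } q(w,w) = 0 \,\} \subset \bP(K^\perp) \cong \bP^6,
\end{equation}
whose only singular point is $\omega$. By Lemma~\ref{lemma-X} this point is not on $\bG^\vee$.

\begin{lemma}
\label{lemma-Y}
The intersection $Y = \bG^\vee \cap Q^\vee$ is a smooth K3 surface.
\end{lemma}

\begin{proof}
Suppose the intersection is not transverse at $y$. Then some nonzero $x \in \wedge^2V_5$ annihilates the affine tangent spaces to both $\bG^\vee$ and $Q^\vee$ at $y$. The first condition says that $x \in \wedge^2(\ker y)$. As $\dim \ker y = 3$, it follows that $x$ is a point of $\bG$ and that $y$ vanishes on the tangent space to $\bG$ at $x$. The second condition says that $x \in K + \bk w$, with $w$ as in \eqref{eq:dual-quadric}. So $x \in Q$, and $q(x,-)$ is a multiple of $y|_W$. Therefore $q(x,-)$ vanishes on the tangent space to $M$ at $x$, and $x$ is a singular point of $X$. This is a contradiction.

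Thus $Y$ is a smooth complete intersection of three hyperplanes and a quadric in $\bG^\vee$. It has trivial canonical bundle by adjunction. It is connected with $\rH^1(\cO_Y) = 0$ because it is arithmetically Cohen--Macaulay.
\end{proof}

\subsection{Tautological bundles}

\begin{lemma}
\label{lemma-bott}
Let $\cB,\cB' \in \{\cO,\cU^\vee\}$.
\begin{enumerate}
\item\label{bott-1} On both $M$ and $X$, the pair $(\cO,\cU^\vee)$ is exceptional and $\Ext^\bullet(\cO,\cU^\vee) = V_5^\vee$.
\item\label{bott-2} We have $\Ext^\bullet_M(\cB,\cB'(-t)) = 0$ for $1 \le t \le 3$, and $\Ext^\bullet_X(\cB,\cB'(-1)) = 0$.
\item\label{bott-3} The kernel of the natural map $V_5^\vee \otimes V_5^\vee \to \Hom_X(\cU,\cU^\vee)$ is spanned by $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0 \le j \le 2$. By Bott's theorem, $\rH^\bullet(\bG,\Sym^j\cU^\vee) = \Sym^jV_5^\vee$, and $(\Sym^j\cU^\vee)(-t)$ is acyclic for $1 \le t \le j+4$. Now $\cU \cong \cU^\vee(-1)$ and $\cU^\vee \otimes \cU^\vee \cong \Sym^2\cU^\vee \oplus \cO(1)$. So on $\bG$ we obtain \eqref{bott-1}, the vanishing \eqref{bott-2} for $1 \le t \le 4$, and
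\begin{equation*}
\Hom_\bG(\cU^\vee,\cU^\vee(1)) = \Hom_\bG(\cU,\cU^\vee) = V_5^\vee \otimes V_5^\vee .
\end{equation*}
All three claims follow by tensoring the sequences $0 \to \cO_\bG(-1) \xrightarrow{\omega} \cO_\bG \to \cO_M \to 0$ and $0 \to \cO_M(-2) \xrightarrow{q} \cO_M \to \cO_X \to 0$ with twists of $\cB^\vee \otimes \cB'$.
\end{proof}

\section{The equivalence}
\label{section-equivalence}

In this section we resolve the sheaves $\cF_y = \cF|_{X \times \{y\}}$, compute the $\Ext$ groups between them, and deduce Theorem~\ref{theorem-main}.

\subsection{The fibers of the kernel}

Fix $y \in Y$. Choose a basis $e_1,\dots,e_4$ of $S^\vee$ with $y|_W = e_1 \wedge e_2$, so that $\cT_y = \langle e_1,e_2 \rangle$, and set
\begin{equation*}
m = \begin{pmatrix} a & b \\ c & d \end{pmatrix}
= \begin{pmatrix} e_1 \wedge e_3 & e_1 \wedge e_4 \\ e_2 \wedge e_3 & e_2 \wedge e_4 \end{pmatrix},
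\qquad z = e_3 \wedge e_4.
\end{equation*}
Then $a,b,c,d,y,z$ are coordinates on $\bP(\wedge^2S)$, and up to a scalar
\begin{equation}
\label{eq:q}
q = \det m - yz.
\end{equation}

The map $\cV_y \otimes \cO_M \to \cU_M^\vee$ has determinant $y$. So it is injective, and the sequence
\begin{equation}
\label{eq:E}
0 \to \cV_y \otimes \cO_M \to \cU_M^\vee \to \cE_y \to 0
\end{equation}
defines a sheaf $\cE_y$ that is killed by $y$ and has support $M \cap \{y = 0\}$. Since $\pi$ is flat, $y$ is also a nonzerodivisor on $X$, and \eqref{eq:E} stays exact on $X$. Hence $q$ acts injectively on $\cE_y$, and
\begin{equation*}
\oE_y = \cE_y|_X \in \langle \cO_X,\cU_X^\vee \rangle
\end{equation*}
coincides with the derived restriction of $\cE_y$.

\begin{lemma}
\label{lemma-resolution}
The sheaf $\cF$ is flat over $Y$, so that $\Phi\cO_y = \cF_y$. The support of $\cF_y$ is $X \cap \{y=0\}$, and there are exact sequences, on $M$ and on $X$ respectively,
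\begin{gather}
\label{eq:resolution}
0 \to \cE_y(-2)^{\oplus 2} \xrightarrow{\ m\ } \cE_y(-1)^{\oplus 2} \to \cF_y \to 0, \\
\label{eq:periodic}
0 \to \cF_y \to \oE_y^{\oplus 2} \to \oE_y(1)^{\oplus 2} \to \cF_y(2) \to 0.
\end{gather}
\end{lemma}

\begin{proof}
The bundle $\cS$ is the image of the skew matrix $(e_i \wedge e_j) \colon S^\vee \otimes \cO_X(-1) \to S \otimes \cO_X$. So $\coker(\cS \to \cT_y^\vee \otimes \cO_X)$ is the cokernel of the first two rows of this matrix,
\begin{equation*}
\begin{pmatrix} 0 & y & a & b \\ -y & 0 & c & d \end{pmatrix} \colon \cO_X(-1)^{\oplus 4} \to \cO_X^{\oplus 2}.
\end{equation*}
By \eqref{eq:q} this cokernel has the same support $X \cap \{y=0\}$ as $\oE_y$, and hence so does $\cF_y$.

Because $y$ kills $\cE_y$, the sheaf $\cF_y$ is the restriction to $X$ of the cokernel of the map $m$ in \eqref{eq:resolution}. Moreover, the product of $m$ with its adjugate, in either order, acts on $\cE_y^{\oplus 2}$ as $q$. So $m$ is injective and its cokernel is already killed by $q$. This proves \eqref{eq:resolution}.

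By \eqref{eq:E} and \eqref{eq:resolution}, the Hilbert polynomial of $\cF_y$ does not depend on $y$. As $Y$ is reduced, $\cF$ is flat. Finally, \eqref{eq:periodic} is obtained by tensoring \eqref{eq:resolution} with $\cO_X(2)$, since $\Tor_1^{\cO_M}(\cE_y,\cO_X) = 0$ and $\Tor_1^{\cO_M}(\cF_y,\cO_X) = \cF_y(-2)$.
\end{proof}

\begin{lemma}
\label{lemma-duality}
We have $\cF_y \in \cA_X$, and $\Ext^i(\cF_y,\cC) \cong \Ext^{2-i}(\cC,\cF_y)^\vee$ for all $\cC \in \cA_X$.
\end{lemma}

\begin{proof}
Let $\cB \in \{\cO,\cU^\vee\}$ and $j \in \{0,1\}$. Then $\Ext^\bullet_X(\cB(j),\cF_y) = \Ext^\bullet_M(\cB(j),\cF_y)$, which vanishes by \eqref{eq:resolution}, \eqref{eq:E}, and Lemma~\ref{lemma-bott}\eqref{bott-2}. So $\cF_y \in \cA_X$. If $\cC \in \cA_X$, then $\Ext^\bullet(-,\cC)$ kills the two middle terms of \eqref{eq:periodic}. Together with Serre duality on $X$, this gives
\begin{equation*}
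\Ext^i(\cF_y,\cC) \cong \Ext^{i+2}(\cF_y(2),\cC) \cong \Ext^{2-i}(\cC,\cF_y)^\vee. \qedhere
\end{equation*}
\end{proof}

\subsection{Full faithfulness}

We begin with the sheaves $\cE_y$. For $y,y' \in Y$, sequence \eqref{eq:E} and Lemma~\ref{lemma-bott} give
\begin{equation}
\label{eq:EE}
\Ext^\bullet_M(\cE_y,\cE_{y'}(-t)) = 0 \ \text{ for } 1 \le t \le 3,
\qquad
\chi_M(\cE_y,\cE_y) = 1 + 4 - 2 \cdot 5 = -5.
\end{equation}
They also give $\Hom(\cU_M^\vee,\cE_{y'}) = \bk$ and $\rH^0(\cE_{y'}) = V_5^\vee/\cV_{y'}$. So $\Hom(\cE_y,\cE_{y'})$ is $\bk$ if $y = y'$ and is $0$ otherwise.

\begin{lemma}
\label{lemma-hom}
The space $\Hom(\cF_y,\cF_{y'})$ is $\bk$ if $y = y'$ and is $0$ otherwise.
\end{lemma}

\begin{proof}
Since $\Ext^1_M(\cE_y,\cE_{y'}(-1)) = 0$, every morphism $\cF_y \to \cF_{y'}$ lifts to a morphism of the resolutions \eqref{eq:resolution}. If $y \ne y'$, the lift is zero. If $y = y'$, it is a pair of constant $2 \times 2$ matrices $\alpha,\beta$ such that the entries of $\alpha m - m\beta$ kill $\cE_y$. These entries are linear combinations of $a,b,c,d$. The support of $\cE_y$ maps onto the hyperplane $\{y=0\} \subset \bP^5$, on which $a,b,c,d$ are linearly independent. Hence $\alpha\mu = \mu\beta$ for every constant $2 \times 2$ matrix $\mu$, and $\alpha = \beta$ is a scalar.
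\end{proof}

\begin{lemma}
\label{lemma-chi}
We have $\chi(\cF_y,\cF_{y'}) = 0$ for all $y,y' \in Y$.
\end{lemma}

\begin{proof}
As $\cF$ is flat and $Y$ is connected, we may take $y' = y$, and we drop the subscript from $\cE_y$. Put
\begin{equation*}
M' = M \cap \{a = b = 0\}, \qquad Z = M' \cap \{y = 0\}, \qquad \cL = \cE(-1)|_{M'}.
\end{equation*}
Then $\cL$ is a sheaf on $Z$, and $Z \subset X$ is the preimage under $\pi$ of a plane $\Pi \subset \Gr(2,S)$. Since $\pi$ is flat, $a,b,y$ is a regular sequence on $M$. So \eqref{eq:E} stays exact on $M'$, and therefore the Koszul resolution of $\cO_{M'}$ stays exact after tensoring with $\cE(-1)$:
\begin{equation}
\label{eq:koszul}
0 \to \cE(-3) \xrightarrow{\ \binom{-b}{a}\ } \cE(-2)^{\oplus 2} \xrightarrow{\ (a \ b)\ } \cE(-1) \to \cL \to 0.
\end{equation}
The map $(a \ b)$ is the first row of $m$, so projection to the first summand of $\cE(-1)^{\oplus 2}$ induces a surjection $\cF_y \to \cL$. By \eqref{eq:koszul}, its kernel is the cokernel of the map $\cE(-3) \to \cE(-1)$ given by $(c \ d)\binom{-b}{a} = \det m$, which acts as $q$. Thus we have an exact sequence
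\begin{equation*}
0 \to \oE(-1) \to \cF_y \to \cL \to 0.
\end{equation*}
By Serre duality and Lemma~\ref{lemma-duality}, $\chi(\cF_y,\oE(-1)) = \chi(\oE(1),\cF_y) = 0$. Hence
\begin{equation*}
\chi(\cF_y,\cF_y) = \chi(\cF_y,\cL) = \chi(\oE(-1),\cL) + \chi(\cL,\cL).
\end{equation*}
By adjunction, \eqref{eq:koszul}, and \eqref{eq:EE}, the first term is
\begin{equation*}
\chi(\oE(-1),\cL) = \chi_M(\cE(-1),\cL) = \chi_M(\cE,\cE) = -5.
\end{equation*}

For the second term, note that on the threefold $M'$ the sheaf $\cL$ is locally the cokernel of a square matrix, and $\cO_Z$ is the cokernel of its determinant. These two cokernels have the same length at each generic point of $Z$ \cite[Lemma A.2.6]{Ful}. So on $X$ the leading term of $\ch(\cL)$ is $[Z] = \pi^*[\Pi]$. A plane in $\Gr(2,S)$ has self-intersection $1$, so Riemann--Roch on the fourfold $X$ gives
\begin{equation*}
\chi(\cL,\cL) = [Z]^2 = \deg(\pi) \cdot [\Pi]^2 = 5. \qedhere
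\end{equation*}
\end{proof}

An object of $\Db(Y)$ vanishes if it is left orthogonal, or right orthogonal, to all shifts of skyscraper sheaves. So for $\cC \in \Db(X)$, adjunction gives
\begin{equation}
\label{eq:adjoints}
\begin{aligned}
\Phi^*\cC = 0 &\iff \Ext^\bullet(\cC,\cF_y) = 0 \text{ for all } y \in Y, \\
\Phi^!\cC = 0 &\iff \Ext^\bullet(\cF_y,\cC) = 0 \text{ for all } y \in Y.
\end{aligned}
\end{equation}

\begin{proposition}
\label{proposition-ff}
The functor $\Phi$ is fully faithful, and its image lies in $\cA_X$.
\end{proposition}

\begin{proof}
The $\cF_y$ are sheaves, so $\Ext^i(\cF_y,\cF_{y'})$ vanishes for $i<0$, and then for $i>2$ by Lemma~\ref{lemma-duality}. If $y \ne y'$, it vanishes for $i = 0$ by Lemma~\ref{lemma-hom}, hence for $i = 2$ by Lemma~\ref{lemma-duality}, hence for $i = 1$ by Lemma~\ref{lemma-chi}. Since $\Hom(\cF_y,\cF_y) = \bk$, Theorem~\ref{theorem-BO} applies. By Lemma~\ref{lemma-duality} and \eqref{eq:adjoints}, $\Phi^*$ kills the four bundles defining $\cA_X$, which proves the second claim.
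\end{proof}

\subsection{Proof of the theorem}

It remains to show that the image of $\Phi$ is all of $\cA_X$. For a point $x \in X$, we recall how $\cO_x$ is projected to $\cA_X$. Put
\begin{equation*}
(\cB_0,\cB_1,\cB_2,\cB_3) = (\cU_X^\vee(1),\ \cO_X(1),\ \cU_X^\vee,\ \cO_X).
\end{equation*}
Starting from $\cP_0 = \cO_x$, define $\cP_1,\dots,\cP_4$ as cones of evaluation maps,
\begin{equation}
\label{eq:cones}
\Ext^\bullet(\cB_i,\cP_i) \otimes \cB_i \to \cP_i \to \cP_{i+1},
\end{equation}
and write $\cP_x = \cP_4$. The collection $(\cB_3,\cB_2,\cB_1,\cB_0)$ is exceptional by Lemma~\ref{lemma-bott}. So $\cP_x \in \cA_X$, and
\begin{equation}
\label{eq:projection}
\Ext^\bullet(\cP_x,\cC) = \Ext^\bullet(\cO_x,\cC) \qquad \text{for all } \cC \in \cA_X.
\end{equation}

\begin{proposition}
\label{proposition-simple}
For every $x \in X$ we have $\dim \Hom(\cP_x,\cP_x) \le 1$.
\end{proposition}

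We first deduce the theorem from this.

\begin{proof}[Proof of Theorem~\textup{\ref{theorem-main}}]
By Lemma~\ref{lemma-Y} and Proposition~\ref{proposition-ff}, only essential surjectivity is left. Any $\cP \in \cA_X$ sits in a triangle $\Phi\Phi^!\cP \to \cP \to \cC$ with $\cC \in \cA_X$ and $\Phi^!\cC = 0$. By \eqref{eq:adjoints} and Lemma~\ref{lemma-duality} we also have $\Phi^*\cC = 0$. So the connecting morphism $\cC \to \Phi\Phi^!\cP[1]$ is zero, and
\begin{equation}
\label{eq:splitting}
\cP \cong \Phi\Phi^!\cP \oplus \cC.
\end{equation}

First take $\cP = \cP_x$. The hyperplane defined by $x$ meets $Y$ in some point $y$. Then $x$ is in the support of $\cF_y$, so $\Ext^\bullet(\cP_x,\cF_y) = \Ext^\bullet(\cO_x,\cF_y) \neq 0$. Hence the first summand in \eqref{eq:splitting} is nonzero. By Proposition~\ref{proposition-simple} the second is zero, and $\cP_x$ lies in the image of $\Phi$.

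Now let $\cP$ be arbitrary. As $\Phi^!\cC = 0$, we get $\Ext^\bullet(\cO_x,\cC) = \Ext^\bullet(\cP_x,\cC) = 0$ for every $x \in X$. Thus $\cC = 0$, and $\cP$ lies in the image of $\Phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{proposition-simple}}]
We claim that $\cP_0,\dots,\cP_3$ have no cohomology sheaves in degrees below $-2$. Grant this for the moment. Since $\Ext^\bullet(\cO_x,\cB_i)$ is concentrated in degree $4$, we get
\begin{equation*}
\Ext^1\big(\cO_x,\ \Ext^\bullet(\cB_i,\cP_i) \otimes \cB_i\big) = \Ext^{-3}(\cB_i,\cP_i) \otimes \Ext^4(\cO_x,\cB_i) = 0
\end{equation*}
for $0 \le i \le 3$. By \eqref{eq:cones}, each map $\Hom(\cO_x,\cP_i) \to \Hom(\cO_x,\cP_{i+1})$ is then surjective. So $\bk = \Hom(\cO_x,\cO_x)$ surjects onto $\Hom(\cO_x,\cP_x)$, which equals $\Hom(\cP_x,\cP_x)$ by \eqref{eq:projection}.

To prove the claim, put $\cN_i = \cH^{-i}(\cP_i)$ and $R_i = \Hom(\cB_i,\cN_i)$. Induction using \eqref{eq:cones} shows that $\cP_i$ has no cohomology below degree $-i$, and that
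\begin{equation*}
\cN_{i+1} = \ker(R_i \otimes \cB_i \to \cN_i).
\end{equation*}
So we only need $\cN_3 = 0$. Identify $\cB_2$ with $\cU_X(1)$. Since $\Hom(\cB_1,\cB_0) = \Hom(\cB_2,\cB_1) = V_5^\vee$, we have inclusions $R_1 \subset R_0 \otimes V_5^\vee$ and $R_2 \subset R_1 \otimes V_5^\vee \subset R_0 \otimes V_5^\vee \otimes V_5^\vee$. They define the maps
\begin{equation*}
R_2 \otimes \cU_X(1) \xrightarrow{\ f\ } R_1 \otimes \cO_X(1) \xrightarrow{\ g\ } R_0 \otimes \cU_X^\vee(1),
\end{equation*}
where $\ker f = \cN_3$ and $f$ factors through $\ker g = \cN_2$. By Lemma~\ref{lemma-bott}\eqref{bott-3}, the equation $gf = 0$ means that $R_2 \subset R_0 \otimes \bk\omega$. Hence $f$ is a restriction of the map
\begin{equation*}
R_0 \otimes \cU_X(1) \to R_0 \otimes V_5^\vee \otimes \cO_X(1), \qquad r \otimes u \mapsto r \otimes \omega(-,u).
\end{equation*}
This map of vector bundles is injective at every point $U \in X$ that does not contain the line $\ker\omega$. The remaining points lie in $\bP(V_5/\ker\omega) \cong \bP^3$, while $X$ has dimension $4$. So $f$ is an injective map of sheaves, and $\cN_3 = 0$.
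\end{proof}

\appendix

\section{Lagrangian data}
\label{appendix}

Here we check that Theorem~\ref{theorem-main} contains \cite[Theorem 4.1]{KP18} as stated there. We first recall the definitions, from \cite[proof of Theorem 3.6]{DK} in the form given in the survey \cite{Deb}.

Let $X = \bG \cap Q$ be an ordinary GM variety of any dimension, with linear span $\bP(W)$. The quadrics in $\bP(W)$ containing $X$ form a space $V_6 = V_5 \oplus \bk v_0$. Here $V_5$ is the space of Pl\"ucker quadrics, and $v_0$ corresponds to any other quadric $q$ through $X$. Trivializing $\wedge^5V_5$, we have
\begin{equation*}
\wedge^3V_6 = \wedge^3V_5 \oplus (v_0 \wedge \wedge^2V_5) = \wedge^2V_5^\vee \oplus \wedge^2V_5.
\end{equation*}
The \emph{Lagrangian data} of $X$ is the triple $(V_6,V_5,\sA)$, where the subspace
\begin{equation}
\label{eq:A}
\sA = \{\, (\xi,w) \mid w \in W, \ \xi|_W = -q(w,-) \,\} \subset \wedge^3V_6
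\end{equation}
does not depend on $v_0$. The data determines $X$: the space $W$ is the projection of $\sA$ to the second summand, and $q(w,w) = -\xi(w)$ for $(\xi,w) \in \sA$.

The stratum $\sY^3_\sA \subset \bP(V_6)$ consists of the points $v$ with $\dim(\sA \cap (v \wedge \wedge^2V_6)) = 3$. If $X$ is a fourfold and $\bq \in \sY_\sA^3$, the \emph{generalized dual} $X_\bq^\vee$ is the ordinary GM surface with Lagrangian data $(V_6^\vee,\bq^\perp,\sA^\perp)$; see \cite[\S3.2]{KP18}.

\begin{corollary}[{\cite[Theorem 4.1]{KP18}}]
\label{corollary-lagrangian}
If $X$ is an ordinary GM fourfold and $\bq \in \sY^3_\sA \setminus \bP(V_5)$, then $\cA_X \simeq \Db(X_\bq^\vee)$.
\end{corollary}

\begin{proof}
We argue as in \cite[Proposition 3.28]{DK}. Choose $v_0$ representing $\bq$. By \eqref{eq:A} we have $\sA \cap (v_0 \wedge \wedge^2V_6) = K$. So $q$ has rank $6$, and Theorem~\ref{theorem-main} gives $\cA_X \simeq \Db(Y)$.

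The dual splitting $V_6^\vee = \bq^\perp \oplus \bk v_0^\vee$ identifies $\bq^\perp$ with $V_5^\vee$, and $\wedge^3V_6^\vee$ with $\wedge^2V_5 \oplus \wedge^2V_5^\vee$. Since $q$ is symmetric and $\dim \sA = 10$, we have
\begin{equation*}
\sA^\perp = \{\, (-w,\xi) \mid (\xi,w) \in \sA \,\}.
\end{equation*}
The projection of $\sA^\perp$ to the second summand is $K^\perp$, and the quadratic form induced on it is $\xi \mapsto \xi(w) = -q(w,w)$. By \eqref{eq:dual-quadric} this form defines $Q^\vee$. Hence $X_\bq^\vee = \bG^\vee \cap Q^\vee = Y$.
\end{proof}

\end{document}
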